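\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\less}{<_\sigma}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Wk}{\mathcal{W}_k}
\newcommand{\hp}{\hat{\pi}^{\star}}
\DeclareMathOperator{\Al}{Allow}
\DeclareMathOperator{\Pat}{Pat}
\DeclareMathOperator{\sgn}{sgn}

\title[Patterns of signed shifts via a fixed point]{A Fixed-Point Proof of the Characterization of Patterns of Signed Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A signed shift is the symbolic form of a map of the unit interval made of $k$ linear branches, each of slope $k$ or $-k$. Elizalde and Moore proved that a permutation gives the relative order of the first points of some orbit of this map exactly when an associated marked cycle has a valid segmentation. We give a short proof of their theorem. The orbit is found as the fixed point of a contraction of a simplex, which places the last point halfway between its two neighbors. The exceptional cases in the theorem turn out to be the ways in which these two neighbors can coincide.
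\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much can be learned about a one-dimensional dynamical system from the order in which its orbits visit their points. For a piecewise monotone interval map, the number of orders that occur already determines the topological entropy~\cite{BKP}.

Let $f$ be a map from a linearly ordered set to itself. If $s,f(s),\dots,f^{n-1}(s)$ are distinct and have the same relative order as the entries of a permutation $\pi=\pi_1\pi_2\dots\pi_n\in\Sn$, we write $\Pat(s,f,n)=\pi$ and say that $s$ \emph{induces} $\pi$. The permutations that arise in this way are the \emph{allowed patterns} of $f$, and they form the set $\Al(f)$.

Elizalde~\cite{Eli} determined the allowed patterns of the ordinary shift. For signed shifts, a family that also contains the negative shift and the tent map, Amig\'o~\cite{Ami} found necessary conditions, and Archer~\cite{Arc} added the conditions needed for sufficiency. The characterization by valid segmentations, stated below as Theorem~\ref{thm:main}, was announced in~\cite{AEM} and proved by Elizalde and Moore~\cite{EM}. Charlier and Steiner~\cite{CS} treated the case of negative slopes independently.

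The hard direction is to realize a permutation that satisfies the conditions. The proofs in~\cite{Arc,EM} write down an infinite word with a long repeated block and then compare its shifts. In~\cite{EM} this takes seven lemmas (3.10--3.16), which deal with primitivity, with overlaps of the repeated block, with the distinctness of the shifts, and with the termination of a process that reduces one comparison to another. The argument in~\cite{CS} also proceeds by comparing shifts of words.

In this paper we avoid constructing such a word. We start from any $n$ real numbers in the desired order, pull them back along the inverse branches of the map, and put the last one halfway between its two neighbors. This operation preserves the order and is a contraction. Its fixed point is the required orbit unless the two neighbors coincide, and a single lemma shows that this happens only in the cases that the theorem excludes. The only outside facts used are the contraction principle and the fact that commuting words are powers of a common word.

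The idea of pulling back an ordered configuration and watching for points that collapse comes from Thurston's algorithm for critically finite maps; see~\cite{BMS} for its real version. There the marked points form an invariant set. In our setting the last point has no prescribed image, and the midpoint rule is what takes its place. Our proof of the easy direction follows~\cite{Arc,EM,CS}, and other borrowed steps are credited where they occur.

Section~\ref{sec:signed} introduces signed shifts, and Section~\ref{sec:char} states and proves the characterization. Section~\ref{sec:intervals}, which is not needed for that proof, uses the same contraction to recover the description of all words inducing a given pattern.

\section{Signed Shifts}\label{sec:signed}

Fix $k\ge2$ and a \emph{signature} $\sigma=\sigma_0\sigma_1\dots\sigma_{k-1}\in\{+,-\}^k$. We identify the signs with $\pm1$. All words are over the alphabet $\{0,1,\dots,k-1\}$, and $\Wk$ is the set of infinite words. We abbreviate $w_iw_{i+1}\dots w_j$ to $w_{[i,j]}$ and $w_iw_{i+1}\dots$ to $w_{[i,\infty)}$. For a finite word $d=d_1\dots d_m$, put $|d|=m$, $\varepsilon(d)=\sigma_{d_1}\cdots\sigma_{d_m}$ and $d^\infty=ddd\dots$.

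\begin{definition}\label{def:order}
Let $v,w\in\Wk$ be distinct, with longest common prefix $d$. Then $v\less w$ if $w_{|d|+1}-v_{|d|+1}$ has sign $\varepsilon(d)$. The \emph{signed shift} $\Sigma_\sigma$ is the map $w\mapsto w_{[2,\infty)}$ on the linearly ordered set $(\Wk,\less)$.
\end{definition}

Thus words are compared by their first letters, and a common first letter $t$ preserves or reverses the order of the remaining words according to $\sigma_t$. One reads off from the definition that the smallest word is $0^\infty$ if $\sigma_0=+$, and that the largest is $(k{-}1)^\infty$ if $\sigma_{k-1}=+$. If $\sigma_0=\sigma_{k-1}=-$, the smallest is $(0(k{-}1))^\infty$ and the largest is $((k{-}1)0)^\infty$.

The next observation also appears in \cite[Lem.~4.1]{EM} and \cite[Rem.~8]{CS}.

\begin{lem}\label{lem:periodic}
Let $u\in\Wk$ and let $d$ be a nonempty finite word. Then $u\less du$ if and only if $u\less d^\infty$, and $du\less u$ if and only if $d^\infty\less u$.
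\end{lem}

\begin{proof}
If $u=d^\infty$, then $du=u$. Otherwise, let $j$ be the first position where $u$ and $d^\infty$ differ. Then $du$ and $d^\infty$ agree in their first $j$ letters, so $u$ compares to both in the same way.
\end{proof}

Let $I_t=[\frac tk,\frac{t+1}k)$ for $0\le t\le k-1$, with the point $1$ added to $I_{k-1}$. The \emph{signed sawtooth map} $M_\sigma:[0,1]\to[0,1]$ sends $s\in I_t$ to $ks-t$ if $\sigma_t=+$, and to $t+1-ks$ if $\sigma_t=-$. The \emph{itinerary} of $s$ is the word $w\in\Wk$ with $M_\sigma^{i-1}(s)\in I_{w_i}$ for all $i$. We will use the following standard fact.

\begin{lem}\label{lem:itinerary}
If $s$ induces $\pi$ under $M_\sigma$, then its itinerary induces $\pi$ under $\Sigma_\sigma$.
\end{lem}

\begin{proof}
Applying $M_\sigma$ shifts the itinerary, so it suffices to show that points $s<s'$ have itineraries $w\less w'$. If $w$ and $w'$ share a prefix $d$ of length $m$, then
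$$M_\sigma^m(s')-M_\sigma^m(s)=\varepsilon(d)\,k^m(s'-s).$$
This bounds $m$, and for the longest such $d$ it shows that $w'_{m+1}-w_{m+1}$ has sign $\varepsilon(d)$.
\end{proof}

The \emph{inverse branches} of $M_\sigma$ are the affine maps of $[0,1]$ given by
$$f_t(s)=\begin{cases}(t+s)/k&\text{if }\sigma_t=+,\\ (t+1-s)/k&\text{if }\sigma_t=-.\end{cases}$$
If $0<s<1$, then $f_t(s)$ lies in the interior of $I_t$ and $M_\sigma(f_t(s))=s$. Hence, writing $f_d=f_{d_1}\circ\dots\circ f_{d_m}$, the itinerary of $f_d(s)$ begins with $d$. In particular, words of the same length with $f_d=f_{d'}$ are equal.

\section{Characterization of Patterns of Signed Shifts}\label{sec:char}

Fix $\pi\in\Sn$. Its \emph{marked cycle} $\hp=\hp_1\hp_2\dots\hp_n$ is defined by $\hp_{\pi_i}=\pi_{i+1}$ for $i<n$ and $\hp_{\pi_n}=\star$. The symbol $\star$ is skipped when deciding whether a sequence is monotone. The next two definitions are those of~\cite{EM}.

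\begin{definition}\label{def:seg}
A \emph{$\sigma$-segmentation} of $\hp$ is a sequence of integers $0=e_0\le e_1\le\dots\le e_k=n$ such that:
\begin{enumerate}[(a)]
\item each block $\hp_{e_t+1}\dots\hp_{e_{t+1}}$ increases if $\sigma_t=+$ and decreases if $\sigma_t=-$;
\item $e_1=0$, in case $\sigma_0=+$ and $\pi$ ends in $21$;
\item $e_{k-1}=n-1$, in case $\sigma_{k-1}=+$ and $\pi$ ends in $(n{-}1)n$;
\item $e_1=0$ or $e_{k-1}=n-1$, in case $\sigma_0=\sigma_{k-1}=-$ and $\pi$ ends in $(n{-}1)1n$;
\item $e_1=0$ or $e_{k-1}=n$, in case $\sigma_0=\sigma_{k-1}=-$ and $\pi$ ends in $2n1$;
\item none of $e_1,\dots,e_{k-1}$ equals $\pi_n$.
\end{enumerate}
Its \emph{prefix} is the word $\zeta=z_1\dots z_{n-1}$ in which $z_i=t$ when $e_t<\pi_i\le e_{t+1}$.
\end{definition}

Let $x$ and $y$ be the positions of the two neighbors of $\pi_n$, that is, $\pi_x=\pi_n+1$ and $\pi_y=\pi_n-1$. For any word $\zeta=z_1\dots z_{n-1}$, put
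$$p=z_{[x,n-1]},\qquad q=z_{[y,n-1]}.$$
Here $x$ and $p$ are undefined if $\pi_n=n$, and $y$ and $q$ are undefined if $\pi_n=1$.

\begin{definition}\label{def:valid}
A $\sigma$-segmentation is \emph{valid} unless $1<\pi_n<n$ and its prefix has $p=q^2$ or $q=p^2$.
\end{definition}

\begin{thm}[{\cite[Thm.~3.6]{EM}}]\label{thm:main}
A permutation $\pi$ belongs to $\Al(\Sigma_\sigma)$ if and only if $\hp$ has a valid $\sigma$-segmentation.
\end{thm}

Two permutations taken from \cite[Ex.~3.7]{EM} show how the proof will work.

\begin{example}
For $\sigma={+}{-}$ and $\pi=356124$, the segmentation $(0,3,6)$ of $\hp=245{\star}61$ is valid and has prefix $01100$. Let us look for an orbit of $M_\sigma$ that follows this prefix and whose sixth point is the average of its intended neighbors, the first and second points. This is a linear equation, whose solution is the orbit $\frac1{61}(16,32,58,6,12,24)$. Its pattern is $\pi$.

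For $\sigma={-}{-}$ and $\pi=615423$, the segmentation $(0,4,6)$ has prefix $10100$, and it is not valid because $p=00=q^2$. The same recipe now gives $\frac1{24}(23,2,20,8,8,8)$, where the last point has merged with its neighbors.
\end{example}

We first express the conditions of the theorem in terms of the prefix alone. Call a word $\zeta=z_1\dots z_{n-1}$ \emph{compatible} with $\pi$ if, for all $i,j<n$ with $\pi_i<\pi_j$,
\begin{equation}\label{eq:compatible}
\text{either}\quad z_i<z_j,\qquad\text{or}\quad z_i=z_j\ \text{ and }\ \sgn(\pi_{j+1}-\pi_{i+1})=\sigma_{z_i}.
\end{equation}
This is the property in \cite[Lem.~3.10]{EM}. Call $\zeta$ \emph{obstructed} if one of the following holds:
\begin{enumerate}
\item[(B)] $\sigma_0=+$, $\pi$ ends in $21$, and $\zeta$ ends in $0$;
\item[(C)] $\sigma_{k-1}=+$, $\pi$ ends in $(n{-}1)n$, and $\zeta$ ends in $k{-}1$;
\item[(D)] $\sigma_0=\sigma_{k-1}=-$, $\pi$ ends in $(n{-}1)1n$, and $\zeta$ ends in $(k{-}1)0$;
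\item[(E)] $\sigma_0=\sigma_{k-1}=-$, $\pi$ ends in $2n1$, and $\zeta$ ends in $0(k{-}1)$;
\item[(V)] $1<\pi_n<n$, and $p=q^2$ or $q=p^2$.
\end{enumerate}

\begin{lem}\label{lem:dictionary}
The prefixes of the valid $\sigma$-segmentations of $\hp$ are exactly the words that are compatible with $\pi$ and not obstructed.
\end{lem}

\begin{proof}
A sequence $0=e_0\le\dots\le e_k=n$ satisfying (f) defines a word in which $\pi_i<\pi_j$ implies $z_i\le z_j$. Every such word arises in this way, by taking $e_t=\max(\{0\}\cup\{\pi_i:i<n,\ z_i<t\})$ for $0<t<k$. Since $\hp_{\pi_i}=\pi_{i+1}$, condition (a) is the rest of~\eqref{eq:compatible}.

Let $\pi_g$ be the smallest and $\pi_h$ the largest of $\pi_1,\dots,\pi_{n-1}$. By (f), we have $e_1=0$ if and only if $z_g\ne0$, and $e_{k-1}=\pi_h$ if and only if $z_h\ne k-1$. So (b), (c), (d), (e) are the negations of (B), (C), (D), (E), and validity is the negation of (V).
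\end{proof}

The next lemma is the easy direction of the theorem.

\begin{lem}\label{lem:necessary}
Suppose that $w=\zeta u$ induces $\pi$, where $|\zeta|=n-1$. Then $\zeta$ is compatible with $\pi$ and not obstructed. Moreover, $q^\infty\less u$ if $q$ is defined, and $u\less p^\infty$ if $p$ is defined.
\end{lem}

\begin{proof}
Compatibility is immediate from Definition~\ref{def:order}. The shifts of $w$ that start in positions $y$, $n$, $x$ are $qu\less u\less pu$, so Lemma~\ref{lem:periodic} gives the stated inequalities. These rule out every obstruction: $p^\infty$ is the smallest word in cases (B) and (E), $q^\infty$ is the largest word in cases (C) and (D), and $p^\infty=q^\infty$ in case (V).
\end{proof}

We now turn to the converse. For $X=(X_1,\dots,X_n)\in[0,1]^n$, let $L(X)=X_y$ and $R(X)=X_x$, with the conventions that $L(X)=0$ if $\pi_n=1$ and $R(X)=1$ if $\pi_n=n$. Consider the closed simplex
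$$\Delta=\{X\in[0,1]^n: X_i\le X_j\text{ whenever }\pi_i<\pi_j\}.$$

\begin{lem}\label{lem:fixed}
If $\zeta$ is compatible with $\pi$, then some $X\in\Delta$ satisfies
\begin{equation}\label{eq:fixed}
X_i=f_{z_i}(X_{i+1})\quad(1\le i<n),\qquad X_n=\frac{L(X)+R(X)}2.
\end{equation}
\end{lem}

\begin{proof}
Define a map $X\mapsto Y$ on $[0,1]^n$ by setting first $Y_i=f_{z_i}(X_{i+1})$ for $i<n$, and then $Y_n=(L(Y)+R(Y))/2$. It multiplies distances in the maximum norm by at most $1/k$.

This map sends $\Delta$ into itself. Indeed, let $X\in\Delta$, and let $i,j<n$ with $\pi_i<\pi_j$. If $z_i<z_j$, then $Y_i\le(z_i+1)/k\le Y_j$. Otherwise $z_i=z_j$, and $Y_j-Y_i=\sigma_{z_i}(X_{j+1}-X_{i+1})/k\ge0$ by~\eqref{eq:compatible}. So $Y_1,\dots,Y_{n-1}$ are weakly in the right order. In particular $L(Y)\le R(Y)$, and so their midpoint $Y_n$ is in its right place too.

By the contraction principle, the map has a fixed point in $\Delta$.
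\end{proof}

In the next two lemmas, $\zeta$ is compatible with $\pi$, and $X\in\Delta$ satisfies~\eqref{eq:fixed}.

\begin{lem}\label{lem:apart}
If $L(X)<R(X)$, then $X_1$ induces $\pi$ under $M_\sigma$.
\end{lem}

\begin{proof}
We have $L(X)<X_n<R(X)$. Hence $X_n$ differs from every other coordinate of $X$, and $0<X_n<1$. Going backwards through~\eqref{eq:fixed}, we get $0<X_i<1$ and $M_\sigma(X_i)=X_{i+1}$ for all $i<n$. If $X_i=X_j$ with $i<j$, applying $M_\sigma^{n-j}$ would give $X_{i+n-j}=X_n$. Thus the coordinates are distinct, and they are ordered as $\pi$ because $X\in\Delta$.
\end{proof}

It remains to see when the two neighbors collide. The sign argument in Case~1 below is a condensed form of one used for \cite[Lem.~3.11]{EM}, and the last step of Case~2 is found in \cite[Lem.~3.13]{EM}. Both go back to~\cite{Arc}.

\begin{lem}\label{lem:collide}
If $L(X)=R(X)$, then $\zeta$ is obstructed.
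\end{lem}

\begin{proof}
Note that $L(X)=X_n=R(X)$, and so $n\ge2$.

\smallskip
\emph{Case 1: $1<\pi_n<n$.} By~\eqref{eq:fixed}, the point $X_y=X_n=X_x$ is fixed by both $f_p$ and $f_q$. Affine maps of the line with a common fixed point commute, so $f_{pq}=f_{qp}$, and hence $pq=qp$. Two commuting words are powers of a common word \cite[Prop.~1.3.2]{Lot}, say $p=d^a$ and $q=d^b$. Here $a\ne b$ because $x\ne y$.

Let $r=\max\{a,b\}\ge2$ and $c_j=\pi_{n-j|d|}$ for $0\le j\le r$, so that $c_a=c_0+1$ and $c_b=c_0-1$. Since $\zeta$ ends in $d^r$, applying~\eqref{eq:compatible} along two copies of $d$ gives $\sgn(c_{i+1}-c_{j+1})=\varepsilon(d)\sgn(c_i-c_j)$ for $0\le i,j<r$. Therefore, as long as the indices are at most $r$,
\begin{equation}\label{eq:signs}
\sgn(c_{j+1}-c_j)=\varepsilon(d)^j\sgn(c_1-c_0),\qquad \sgn(c_{j+2}-c_j)=\varepsilon(d)^j\sgn(c_2-c_0).
\end{equation}
If $c_1$ and $c_2$ both exceeded $c_0$, then $c_{j+1}$ and $c_{j+2}$ would exceed $c_j$ for every even $j$. This would make $c_0$ the smallest term, whereas $c_b<c_0$. Likewise, $c_1$ and $c_2$ are not both less than $c_0$. So $c_0$ lies between them. The first equation in~\eqref{eq:signs}, with $j=1$, now gives $\varepsilon(d)=-1$, and the second shows that
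$$\dots,c_4,c_2,c_0,c_1,c_3,\dots$$
is monotone. The values $c_0\pm1$ must be adjacent to $c_0$ in this list. Thus $\{a,b\}=\{1,2\}$, and (V) holds.

\smallskip
\emph{Case 2: $\pi_n=1$.} Here $X_x=X_n=0$. The equation $f_t(s)=0$ forces $t=0$ and $s=(1-\sigma_0)/2$, while $f_t(s)=1$ forces $t=k-1$ and $s=(1+\sigma_{k-1})/2$. So $z_i=(k-1)X_i$ for $x\le i<n$, and the sequence $X_x,X_{x+1},\dots,X_n$ reads
$$\begin{cases}
0,0,0,0,\dots&\text{if }\sigma_0=+,\\
0,1,1,1,\dots&\text{if }\sigma_0=-,\ \sigma_{k-1}=+,\\
0,1,0,1,\dots&\text{if }\sigma_0=\sigma_{k-1}=-.
\end{cases}$$
Since $X_n=0$ and $x<n$, the second alternative cannot occur.

In the first, $\zeta$ ends in $0$. By~\eqref{eq:compatible}, an index $i<n$ with $\pi_i<\pi_{n-1}$ would have $\pi_{i+1}<\pi_n=1$, which is absurd. So $\pi_{n-1}=2$, and (B) holds.

In the third, $\zeta$ ends in $0(k{-}1)$. An index $i<n$ with $\pi_i>\pi_{n-1}$ would have $\pi_{i+1}<\pi_n=1$, so $\pi_{n-1}=n$. An index $i<n$ with $\pi_i<\pi_{n-2}$ would then have $\pi_{i+1}>\pi_{n-1}=n$. So $\pi_{n-2}=2$, and (E) holds.

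\smallskip
\emph{Case 3: $\pi_n=n$.} Reverse $\sigma$, and replace $\pi_i$, $z_i$, $X_i$ with $n+1-\pi_i$, $k-1-z_i$, $1-X_i$. This preserves all the hypotheses, exchanges (B) with (C) and (D) with (E), and leads to Case~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\pi\in\Al(\Sigma_\sigma)$, then $\hp$ has a valid $\sigma$-segmentation by Lemmas~\ref{lem:necessary} and~\ref{lem:dictionary}.

Conversely, the prefix $\zeta$ of a valid $\sigma$-segmentation is compatible with $\pi$ and not obstructed, by Lemma~\ref{lem:dictionary}. Take $X$ as in Lemma~\ref{lem:fixed}. Then $L(X)<R(X)$ by Lemma~\ref{lem:collide}, so $X_1$ induces $\pi$ under $M_\sigma$ by Lemma~\ref{lem:apart}. By Lemma~\ref{lem:itinerary}, its itinerary induces $\pi$ under $\Sigma_\sigma$.
\end{proof}

Since the argument passes through $M_\sigma$, it also proves that $\Al(M_\sigma)=\Al(\Sigma_\sigma)$, which is \cite[Lem.~2.3]{EM}.

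\section{Allowed Intervals}\label{sec:intervals}

The enumerative results of~\cite{EM} rest on a description of all the words that induce $\pi$. It follows from the same contraction, with a weighted average in place of the midpoint.

\begin{thm}[{\cite[Thm.~4.4]{EM}}]\label{thm:intervals}
A word $w=\zeta u$ with $|\zeta|=n-1$ induces $\pi$ if and only if $\zeta$ is the prefix of a valid $\sigma$-segmentation of $\hp$ and $q^\infty\less u\less p^\infty$, where a bound is omitted if it is undefined.
\end{thm}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:necessary} and~\ref{lem:dictionary}. For sufficiency, we pull the branches apart. Let $g_t$ be the affine bijection from $[0,1]$ to $[\frac{2t}{2k-1},\frac{2t+1}{2k-1}]$ whose slope has sign $\sigma_t$, and put $\phi(v)=\lim_{m\to\infty}g_{v_1}\circ\dots\circ g_{v_m}(0)$ for $v\in\Wk$. Then $\phi(tv)=g_t(\phi(v))$. Since the images of the $g_t$ are disjoint and in increasing order, $\phi$ is strictly increasing.

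Let $X_i=\phi(w_{[i,\infty)})$ for $1\le i\le n$. Lemma~\ref{lem:periodic} gives $X_y<X_n<X_x$, whenever these are defined, so $X_n=\theta L(X)+(1-\theta)R(X)$ for some $\theta\in[0,1]$. Repeat the proof of Lemma~\ref{lem:fixed} with $g_t$ in place of $f_t$ and this average in place of the midpoint. The result is a contraction of $[0,1]^n$ that preserves $\Delta$ and fixes $X$. Its fixed point is unique, so $X\in\Delta$.

It follows that $X_n$ differs from all other coordinates. If $w_{[i,\infty)}=w_{[j,\infty)}$ with $i<j\le n$, shifting $n-j$ times would give $X_{i+n-j}=X_n$. So the first $n$ shifts of $w$ are distinct, and they are ordered as $\pi$.
\end{proof}

\end{document}
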